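\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mat{A}}
\newcommand{\hA}{\widehat{\mat{A}}}
\renewcommand{\H}{\mat{H}}
\newcommand{\mB}{\mat{B}}
\newcommand{\mD}{\mat{D}}
\newcommand{\mF}{\mat{F}}
\newcommand{\hF}{\widehat{\mat{F}}}
\newcommand{\mJ}{\mat{J}}
\newcommand{\mL}{\mat{L}}
\newcommand{\mN}{\mat{N}}
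\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mS}{\mat{S}}
\newcommand{\mU}{\mat{U}}
\newcommand{\mX}{\mat{X}}
\newcommand{\mY}{\mat{Y}}
\newcommand{\mZ}{\mat{Z}}
\newcommand{\Id}{\mat{1}}
\newcommand{\ve}{\mat{e}}
\newcommand{\vx}{\mat{x}}
\newcommand{\vy}{\mat{y}}
\newcommand{\vz}{\mat{z}}
\newcommand{\vw}{\mat{w}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\halpha}{\widehat{\boldsymbol{\alpha}}}
\newcommand{\hbeta}{\widehat{\boldsymbol{\beta}}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Spectral-Norm Approximate Minimization of Weighted Finite Automata over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

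\begin{document}
\maketitle

\begin{abstract}
Over a one-letter alphabet, the best spectral-norm approximation of a weighted finite automaton (WFA) by one with $k$ states has error equal to the Hankel singular number $\sigma_k$, and it can be found in polynomial time. Whether this extends to larger alphabets has been open. We show that both statements fail for two letters. For every prescribed list of singular numbers there is a WFA that no smaller WFA approximates appreciably better than the zero function does. The optimal error for an $n$-state WFA is NP-hard to approximate within $2^{n^c}$, for every $c$. We then give two replacements that hold over every alphabet. The first is a spectral-norm error bound with an optimal constant, in which each discarded singular number is weighted by the mean length of its singular vectors. The second is a constructive theorem of Adamyan-Arov-Krein type. It yields a polynomial-time algorithm whose $\ell^2$ error is within a factor $\sqrt{k+1}$ of the optimum with $k$ states, and within $\sqrt2$ of that optimum with $2k-1$ states.
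\end{abstract}

\section{Introduction}

A weighted finite automaton (WFA) assigns a real number to every string. In \emph{approximate minimization} we are given a WFA with $n$ states and a budget $k<n$, and we look for the $k$-state WFA whose function is closest to the given one~\cite{BPP19}. The question arises whenever a learned model is too large to be useful, or large enough to overfit.

Balle, Lacroce, Panangaden, Precup and Rabusseau~\cite{BLPPR21} measure the error by the spectral norm of the Hankel matrix. Using the theory of Adamyan, Arov and Krein (AAK)~\cite{AAK71}, they solve the problem for a one-letter alphabet: the optimal error is the singular number $\sigma_k$, and an optimal automaton can be computed in cubic time. They single out larger alphabets as the direction to pursue. Later work~\cite{LPR22,LBPR24} sets up a noncommutative framework for that case but leaves it unsolved.

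The natural conjecture has two parts, a formula for the optimal error and an efficient algorithm attaining it. We disprove the first and show that the second would imply $\mathrm{P}=\mathrm{NP}$. Both conclusions survive very generous approximation factors. We also prove guarantees that do hold for several letters. The results are the following.

\begin{itemize}
\item For two letters and any prescribed $\sigma_0\ge\dots\ge\sigma_{n-1}>0$, the optimal error with $n-1$ states can be arbitrarily close to $\sigma_0$. So the singular numbers imply no upper bound except the trivial one (Theorem~\ref{thm:spectrum}).
\item The optimal error is NP-hard to approximate within $2^{n^c}$ for every $c$. This holds for probabilistic automata on two letters, even if the budget may be exceeded by a small constant fraction (Theorem~\ref{thm:hard}).
\item Over every alphabet, truncating the singular value automaton gives spectral-norm error at most $(\sum_{j\ge k}T_j\sigma_j^2)^{1/2}$, where $T_j$ is an explicit mean length. No method achieves a smaller constant (Theorem~\ref{thm:trunc} and Proposition~\ref{prop:sharp}).
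\item We prove a constructive AAK-type theorem for every alphabet (Theorem~\ref{thm:aak}). It contains the $\ell^2$ bounds of~\cite{BLPPR21} and~\cite{BPP19} as special cases. It also gives a polynomial-time algorithm whose $\ell^2$ error is within $\sqrt{k+1}$ of the optimum on every input (Theorem~\ref{thm:sdp}). We know of no earlier guarantee of this kind, even for one letter.
\end{itemize}

\section{Background}

\subsection{Preliminaries}

Vectors and matrices are real and written in bold. The identity is $\Id$, the coordinate vectors are $\ve_i$, and $\mat{M}^+$ is the pseudo-inverse of $\mat M$. For symmetric matrices, $\preceq$ and $\prec$ denote the semidefinite and the definite order. The spectral and Frobenius norms are $\norm{\cdot}$ and $\norm{\cdot}_F$. We often use that the rank of a block matrix with an invertible diagonal block is the size of that block plus the rank of its Schur complement.

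Let $\Sigma$ be an alphabet with $d$ letters, and let $\varepsilon$ be the empty string. We identify a function $h:\Sigma^*\to\R$ with the formal series $\sum_w h(w)w$, and multiply series by concatenation. We write $\langle h,h'\rangle=\sum_wh(w)h'(w)$, and $\norm{h}_2$ for the norm of $\ell^2=\ell^2(\Sigma^*)$. The \emph{Hankel matrix} of $h$ is $\H_h(p,s)=h(ps)$. Its first column is $h$, and $h(w)$ occurs in it $|w|+1$ times, so
\begin{equation}\label{eq:norms}
\norm{h}_2\le\norm{\H_h}\le\norm{\H_h}_F=\Big(\sum_w(|w|+1)\,h(w)^2\Big)^{1/2}.
\end{equation}
If $\H_h$ is bounded and $p,s$ are series with summable coefficients, then
\begin{equation}\label{eq:test}
\langle h,ps\rangle=p^\top\H_h\,s,\qquad\text{hence}\qquad|\langle h,ps\rangle|\le\norm{\H_h}\,\norm{p}_2\norm{s}_2 .
\end{equation}

\subsection{Weighted Finite Automata}

A WFA with $n$ states is a tuple $A=\langle\balpha,\{\A_a\}_{a\in\Sigma},\bbeta\rangle$ with $\balpha,\bbeta\in\R^n$ and $\A_a\in\R^{n\times n}$. It computes $f(w)=\balpha^\top\A_w\bbeta$, where $\A_{a_1\cdots a_m}=\A_{a_1}\cdots\A_{a_m}$. It is a \emph{generative probabilistic automaton} (GPA) if $f$ is a probability distribution on $\Sigma^*$. The least number of states needed to compute $f$ equals $\rank\H_f$, and we call it the rank of $f$. A minimal WFA can be found in polynomial time~\cite{BR11}.

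The forward and backward matrices have rows $\mF(p,:)=\balpha^\top\A_p$ and $\mB(s,:)=(\A_s\bbeta)^\top$. Thus $\H_f=\mF\mB^\top$ and $f=\mF\bbeta$. When they exist, the \emph{Gramians} $\mQ=\mF^\top\mF$ and $\mP=\mB^\top\mB$ satisfy
\begin{equation}\label{eq:gram}
\mQ=\balpha\balpha^\top+\sum_a\A_a^\top\mQ\A_a,\qquad \mP=\bbeta\bbeta^\top+\sum_a\A_a\mP\A_a^\top .
\end{equation}

\begin{theorem}[\cite{BPP19}]\label{thm:sva}
Let $A$ be a minimal WFA with $n$ states computing $f\in\ell^2$. Then its Gramians exist and are positive definite, and $\H_f$ is bounded, with singular numbers $\sigma_0\ge\dots\ge\sigma_{n-1}>0$. After a change of basis, $\mP=\mQ=\mD:=\diag(\sigma_0,\dots,\sigma_{n-1})$.
\end{theorem}

In this basis $A$ is called a \emph{singular value automaton} (SVA). The left and right singular vectors of $\H_f$ are then $u_j=\sigma_j^{-1/2}\mF\ve_j$ and $v_j=\sigma_j^{-1/2}\mB\ve_j$.

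\subsection{AAK Theory}

By the Eckart--Young theorem, every matrix of rank at most $k$ is at distance at least $\sigma_k$ from $\H_f$. For one letter this distance is attained by a Hankel matrix.

\begin{theorem}[\cite{AAK71,BLPPR21}]\label{thm:one}
Let $d=1$, let $f\in\ell^2$ have rank $n$, and let $k<n$. There is a function $g$ of rank at most $k$ with $\norm{f-g}_2\le\norm{\H_f-\H_g}=\sigma_k$.
\end{theorem}

The algorithm of~\cite{BLPPR21,LBPR24} computes a WFA for $g$ from the SVA of $f$.

\section{Approximate Minimization}\label{sec:main}

\subsection{Assumptions}\label{sec:assume}

Unless stated otherwise, $A$ is minimal, has $n$ states, and computes $f\in\ell^2$. For $d=1$ this is the assumption of~\cite{BLPPR21} that the transition matrix has spectral radius less than $1$. For symmetric $\mX$ put
\[
\Phi(\mX)=\sum_a\A_a^\top\mX\A_a,\qquad\Psi(\mX)=\balpha\balpha^\top+\Phi(\mX).
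\]
Both maps preserve order. The matrix $\Phi^m(\mQ)$ is a tail of the series defining $\mQ$, so it tends to $\mat0$. Since $\mQ\succ\mat0$, it follows that $\Phi^m\to0$, necessarily at a geometric rate. Hence $\Psi^m(\mX)\to\mQ$ for every $\mX$. In particular, the equations~\eqref{eq:gram} have unique solutions, and
\begin{equation}\label{eq:sub}
\mX\preceq\Psi(\mX)\quad\Longrightarrow\quad\mX\preceq\mQ .
\end{equation}

\subsection{Problem Formulation}

The optimal errors with $k$ states, in the spectral norm and in the $\ell^2$ norm, are
\[
\cE_k(f)=\inf_{\rank g\le k}\norm{\H_f-\H_g},\qquad \cD_k(f)=\inf_{\rank g\le k}\norm{f-g}_2 .
\]
We always have $\sigma_k\le\cE_k(f)\le\sigma_0$, where the upper bound comes from $g=0$. Theorem~\ref{thm:one} says that the lower bound is an equality when $d=1$. A very small automaton shows that this fails for $d=2$.

\begin{example}\label{ex:main}
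Let $\Sigma=\{\la,\lb\}$, $0<\rho<1$ and $T=1/(1-\rho^2)$. Let $f=\sum_{i\ge0}\rho^i\la^i\lb$, a multiple of a probability distribution. The matrix $\H_f$ consists of two blocks of rank one: rows $\la^i$ against columns $\la^j\lb$, and rows $\la^i\lb$ against the column $\varepsilon$. So $\sigma_0=T$, $\sigma_1=\sqrt T$ and $v_0=f/\sqrt T$.

The rows of a bounded Hankel matrix $\H_g$ of rank one are multiples of a function $g_0(w)=x^{|w|_{\la}}y^{|w|_{\lb}}$ with $x^2+y^2<1$, where $|w|_a$ counts the letter $a$. We have
\[
\frac{|\langle v_0,g_0\rangle|}{\norm{g_0}_2}=\frac{|y|\sqrt{1-x^2-y^2}}{\sqrt T\,(1-\rho x)}\le\frac{1-x^2}{2\sqrt T\,(1-|x|)}\le\frac1{\sqrt T}.
\]
Therefore $\norm{\H_f-\H_g}\ge\norm{Tv_0-\H_g^\top u_0}_2\ge T\sqrt{1-1/T}$. That is,
\[
\cE_1(f)\ge\rho\,\sigma_0,\qquad\text{whereas}\qquad\sigma_1=\sqrt{1-\rho^2}\,\sigma_0 .
\]
\end{example}

The example leaves four questions, which we take in turn.
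\begin{enumerate}
\item Do the singular numbers give any nontrivial upper bound on $\cE_k$?
\item Can $\cE_k$ be approximated efficiently by some other means?
\item What information, added to the singular numbers, does bound $\cE_k$?
\item Which part of AAK theory remains valid, and is it constructive?
\end{enumerate}

\subsection{Spectral-Norm Approximate Minimization}

\subsubsection{The Singular Numbers Give No Bound}

\begin{theorem}\label{thm:spectrum}
Let $d\ge2$, $n\ge2$, $\sigma_0\ge\dots\ge\sigma_{n-1}>0$ and $\eta>0$. There is a function $f\in\ell^2$ of rank $n$, with exactly these singular numbers, such that
\[
\cE_k(f)\ge(1-\eta)\,\sigma_0\qquad\text{for every }k<n .
\]
\end{theorem}

\begin{proof}
Index the states by $\mathbb Z/n\mathbb Z$, fix two letters $\la,\lb$, and put $\varphi=\sigma_{n-1}^2/2$. For $0\le t<\sqrt{\sigma_0/2}$ define
\[
\balpha=\bbeta=t\,\ve_0,\qquad \A_{\la}=\diag(c_0,\dots,c_{n-1}),\qquad \A_{\lb}=\sum_i\sqrt{\frac{\varphi}{\sigma_i\sigma_{i+1}}}\;\ve_i\ve_{i+1}^\top,
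\]
where $c_0=-\sqrt{1-\varphi/\sigma_0^2-t^2/\sigma_0}$ and $c_i=\sqrt{1-\varphi/\sigma_i^2}$ for $i\ne0$. All other letters get the zero matrix. Then
\[
\A_{\lb}^\top\mD\A_{\lb}=\A_{\lb}\mD\A_{\lb}^\top=\varphi\mD^{-1},\qquad \A_{\la}\mD\A_{\la}=\mD-\varphi\mD^{-1}-t^2\ve_0\ve_0^\top,
\]
so $\mD$ solves both equations~\eqref{eq:gram}. The partial sums of the Gramians are therefore bounded by $\mD$, and $f\in\ell^2$. For $t>0$ the automaton is minimal, because $\A_{\lb}$ is a weighted cyclic shift. By uniqueness $\mP=\mQ=\mD$, so we have an SVA with the required singular numbers.

Let $\mathcal C$ be the compact set of tuples $(\hA_a)$ of $(n-1)\times(n-1)$ matrices with $\sum_a\hA_a^\top\hA_a\preceq\Id$. We claim that for $t=0$ and every tuple in $\mathcal C$, the linear map
\begin{equation}\label{eq:mixed}
\mat M\longmapsto\mat M-\sum_a\A_a^\top\mat M\hA_a
\end{equation}
is invertible. For $t=0$ the matrices $\mat C_a=\mD^{1/2}\A_a\mD^{-1/2}$ satisfy $\sum_a\mat C_a^\top\mat C_a=\Id$. If $\mat M\neq\mat0$ is in the kernel, then $\mN=\mD^{-1/2}\mat M$ satisfies $\mN=\sum_a\mat C_a^\top\mN\hA_a$, and we may scale it so that $\norm{\mN}=1$. Let $\mathcal S=\ker(\Id-\mN^\top\mN)$. For a unit vector $\vy\in\mathcal S$,
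\[
1=\sum_a\langle\mat C_a\mN\vy,\mN\hA_a\vy\rangle\le\Big(\sum_a\norm{\mN\hA_a\vy}_2^2\Big)^{1/2}\le\Big(\sum_a\norm{\hA_a\vy}_2^2\Big)^{1/2}\le1 .
\]
Equality throughout forces $\mat C_a\mN\vy=\mN\hA_a\vy$ and $\hA_a\vy\in\mathcal S$. So $\mN\mathcal S$ is a nonzero subspace of dimension less than $n$ that is invariant under $\mat C_{\la}$ and $\mat C_{\lb}$. No such subspace exists. Indeed, $c_0$ is the only negative entry of $\mat C_{\la}=\A_{\la}$, so $\ve_0\ve_0^\top$ is a polynomial in $\mat C_{\la}$, and $\mat C_{\lb}$ permutes the coordinate axes cyclically. This proves the claim. By compactness, the inverse of~\eqref{eq:mixed} is bounded uniformly over $\mathcal C$ and over all sufficiently small $t$.

Now let $t>0$ be small, and let $h$ have rank less than $n$ and $\norm h_2=1$. Take a minimal WFA for $h$ whose forward matrix has orthonormal columns, and pad it with zeros to $n-1$ states. Then $(\hA_a)\in\mathcal C$, $\norm{\halpha}_2\le1$ and $\norm{\hbeta}_2=1$. The map~\eqref{eq:mixed} sends $\mF^\top\hF$ to $t\,\ve_0\halpha^\top$. Hence
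\[
|\langle u_0,h\rangle|=\sigma_0^{-1/2}\,|\ve_0^\top\mF^\top\hF\hbeta|\le Ct,
\]
with $C$ independent of $h$ and $t$. Finally, suppose that $g$ has rank less than $n$ and $\H_g$ is bounded. Then $\H_gv_0$ is computed by an automaton for $g$ with a different final vector, so it too has rank less than $n$. It follows that
\[
\norm{\H_f-\H_g}\ge\norm{\sigma_0u_0-\H_gv_0}_2\ge\sigma_0\sqrt{1-C^2t^2},
\]
and it remains to take $t$ small enough.
\end{proof}

In particular, $\H_f$ can be as close to a matrix of rank one as we like, even in trace norm, while the loss of a single state costs almost all of $\norm{\H_f}$.

\subsubsection{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that the following problem is NP-hard for every positive integer $c$. The input is an $n$-state GPA over two letters with rational weights, computing $f$, together with an integer $k$ and a rational $\theta>0$. The task is to distinguish
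\[
\cE_k(f)\le\theta\qquad\text{from}\qquad\cE_{\lfloor(1+\gamma)k\rfloor}(f)\ge2^{n^c}\theta .
\]
\end{theorem}

The error of a given approximant can be compared with a threshold in polynomial time, using the Gramians of a minimal WFA for the difference. So, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a WFA with at most $(1+\gamma)k$ states and error within a factor $2^{n^c}$ of $\cE_k(f)$.

The idea is that a loop with a long lifetime amplifies errors made elsewhere in the automaton. We place a matrix between two families of loops with widely separated lifetimes. After rescaling, the spectral norm tolerates an error of order $\lambda^{-|i-j|}$ in entry $(i,j)$, where $\lambda$ is huge. The diagonal is then free while all other entries are essentially fixed, and minimizing rank under these rules is hard.

Let $\Gamma=(V,E)$ be a graph with $m$ edges and vertex cover number $\tau$. Orient each edge as $e=(u,v)$, and let $E'=\{e':e\in E\}$ be a copy of $E$. Put $\nu=2m+|V|$ and identify $E\sqcup E'\sqcup V$ with $\{1,\dots,\nu\}$. Let $\mN$ be the $\nu\times\nu$ matrix with ones in positions
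\[
(e,v),\quad(e',e),\quad(e',u),\quad(e',v)\qquad\text{for each }e=(u,v)\in E,
\]
and zeros elsewhere. The next lemma is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:graph}
\textup{(a)} There is a diagonal $0/1$ matrix $\boldsymbol\Delta$ with $\rank(\mN+\boldsymbol\Delta)\le m+\tau$.

\textup{(b)} Suppose that $|\mX(i,i)|\le M$ for all $i$, that $|\mX(i,j)-\mN(i,j)|\le\eta$ for all $i\ne j$, and that $8(M+1)\nu\eta<1$. Then $\rank\mX\ge m+\tau$.
\end{lemma}

Fix an integer $\Lambda\ge1$. For $1\le i\le\nu$ set
\[
\lambda=10^5\nu\Lambda^2,\qquad K=\lambda^{6\nu+2},\qquad\rho_i=1-\lambda^{-4i},\qquad\mu_i=\lambda^{-3i},\qquad t_i=1-\rho_i^2 .
\]
Note that $\lambda^{-4i}\le t_i\le2\lambda^{-4i}$. Let $r_i=\sum_{j\ge0}\rho_i^j\la^j$, so that $\norm{r_i}_2=t_i^{-1/2}$. For a $\nu\times\nu$ matrix $\mX$ define
\[
f_{\mX}=K\sum_i r_i\,\lb\,r_i+\sum_{i,j}\mu_i\mu_j\,\mX(i,j)\;r_i\,\lb\lb\,r_j .
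\]
Let $\mat R=\diag(\rho_i)$, and let $\mX_1\mX_2$ be any factorization of the matrix $(\mu_i\mu_j\mX(i,j))$. Then $f_{\mX}$ is computed by
\begin{equation}\label{eq:real}
\A_{\la}=\begin{pmatrix}\mat R&\mat0&\mat0\\\mat0&\mat0&\mat0\\\mat0&\mat0&\mat R\end{pmatrix},\qquad
\A_{\lb}=\begin{pmatrix}\mat0&\mX_1&K\Id\\\mat0&\mat0&\mX_2\\\mat0&\mat0&\mat0\end{pmatrix},
\end{equation}
with initial weight $1$ on each state of the first block, final weight $1$ on each state of the last, and all other initial and final weights $0$. In particular, $\rank f_{\mX}\le2\nu+\rank\mX$.

\begin{lemma}\label{lem:gap}
Let $f=f_{\mN}$ and $k_0=2\nu+m+\tau$. Then $\cE_{k_0}(f)\le\nu$ and $\cE_{k_0-1}(f)\ge\Lambda$.
\end{lemma}

\begin{proof}
The Hankel matrix of $r_i\lb\lb r_i$ is a direct sum of three blocks of rank one, according to the number of letters $\lb$ in the prefix. Their norms are $t_i^{-3/2}$, $t_i^{-1}$ and $t_i^{-3/2}$. Since $\mu_i^2t_i^{-3/2}\le1$, the function $f_{\mN+\boldsymbol\Delta}$ has error at most $\nu$. Its rank is at most $k_0$, which gives the first inequality.

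For the second, suppose that $\norm{\H_f-\H_g}\le\Lambda$. We show that $\rank g\ge k_0$.

\emph{Test series.} We identify a function $\phi(z)$, analytic on the closed unit disc, with the series $\phi(\la)$, and write $\norm\phi_\infty$ for its maximum modulus on the disc. Then $\langle r_i,\phi\rangle=\phi(\rho_i)$ and $\norm{\phi\phi'}_2\le\norm\phi_\infty\norm{\phi'}_2$. With $b_j(z)=(z-\rho_j)/(1-\rho_jz)$, define
\[
\omega_i=\prod_{j\ne i}\frac{b_j}{b_j(\rho_i)},\qquad\chi=\prod_j\frac{b_j}{b_j(0)},\qquad\kappa_i(z)=\frac{t_i}{1-\rho_iz},\qquad\psi_i=\kappa_i^2\,\omega_i .
\]
Thus $\psi_i(\rho_j)=\delta_{ij}$, $\chi(\rho_j)=0$ and $\chi(0)=1$. Each $b_j$ has modulus one on the unit circle. Moreover $|b_j(0)|\ge1-\lambda^{-4}$, and $|b_j(\rho_i)|\ge(1-\lambda^{-4})/(1+\lambda^{-4})$ for $j\neq i$. It follows that
\begin{equation}\label{eq:sizes}
\norm{\omega_i}_\infty,\ \norm{\chi}_\infty,\ \norm{\kappa_i}_\infty\le2,\qquad\norm{\kappa_i}_2=\sqrt{t_i},\qquad\norm{\psi_i}_2\le4\sqrt{t_i}.
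\end{equation}
Consider three families of rows and three families of columns:
\[
p\in\{\psi_i\},\ \{\psi_i\lb\chi\},\ \{\psi_i\lb\la\},\qquad s\in\{\la\lb\psi_j\},\ \{\chi\lb\psi_j\},\ \{\psi_j\}.
\]
The $\ell^2$ norm is multiplicative on products $\phi\,\lb\,\phi'\,\lb\cdots$ of series in $\la$ separated by $\lb$. So all these series have norm at most $8\sqrt{t_1}\le1$. By the definition of $f$, we have $\langle f,\phi\rangle=0$ and
\[
\langle f,\phi\lb\phi'\rangle=K\sum_l\phi(\rho_l)\phi'(\rho_l),\qquad
\langle f,\phi\lb\xi\lb\phi'\rangle=\xi(0)\sum_{i,j}\mu_i\mu_j\mN(i,j)\,\phi(\rho_i)\phi'(\rho_j).
\]
Hence the $3\nu\times3\nu$ matrix $(\langle f,ps\rangle)$ is block diagonal, with blocks $K\mat R$, $(\mu_i\mu_j\mN(i,j))$ and $K\mat R$. By~\eqref{eq:test}, the matrix $\mat G=(\langle g,ps\rangle)$ has rank at most $\rank g$, and it differs from $(\langle f,ps\rangle)$ by at most $\Lambda$ in each entry.

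\emph{The central block.} Here we can do better, because~\eqref{eq:test} applies to any factorization of $ps$. Write $\psi_i\lb\chi^2\lb\psi_j=\kappa_i\cdot(\kappa_i\omega_i\lb\chi^2\lb\psi_j)$. By~\eqref{eq:sizes}, the error in entry $(i,j)$ is at most
\[
\Lambda\cdot\sqrt{t_i}\cdot2\sqrt{t_i}\cdot4\cdot4\sqrt{t_j}\le91\Lambda\,\lambda^{-4i-2j}=91\Lambda\,\mu_i\mu_j\,\lambda^{j-i}.
\]
Splitting off $\kappa_j$ on the right instead gives the same bound with $i$ and $j$ exchanged. So the error is at most $91\Lambda\mu_i\mu_j\lambda^{-|i-j|}$.

\emph{Eliminating the loops.} The submatrix of $\mat G$ on the first and third families has size $2\nu$, and its least singular value is at least $K/2-2\nu\Lambda\ge K/4$. Its Schur complement differs from the central block of $\mat G$ by at most $8\nu\Lambda^2/K\le\mu_i\mu_j/\lambda$ in entry $(i,j)$. Divide that entry of the Schur complement by $\mu_i\mu_j$, and call the resulting matrix $\mX$. Then
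\[
\rank\mX=\rank\mat G-2\nu,\qquad|\mX(i,i)|\le92\Lambda,\qquad|\mX(i,j)-\mN(i,j)|\le92\Lambda/\lambda\quad(i\neq j).
\]
Since $8\cdot93\cdot92<10^5$, Lemma~\ref{lem:graph}(b) applies. It gives $\rank g\ge\rank\mat G\ge2\nu+m+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There is $\gamma_0>0$ such that, given a $3$-regular graph and an integer $q$, it is NP-hard to distinguish $\tau\le q$ from $\tau>(1+\gamma_0)q$~\cite{CC06}. As $\tau\ge m/3$, we may assume $q\ge m/3$. Put $k=2\nu+m+q$. Since $\nu=8m/3$, we have $k\le20q$. Put $\gamma=\gamma_0/20$. In the first case $k\ge k_0$. In the second, $(1+\gamma)k\le k+\gamma_0q<k_0$.

Realize $f_{\mN}$ by~\eqref{eq:real} with $\mX_2=\Id$, so that $n=3\nu$, and take $\Lambda=\nu2^{n^c}$. All weights are nonnegative rationals of polynomial bit length, and so is $S=\sum_wf_{\mN}(w)$. Thus $f_{\mN}/S$ is computed by a GPA, and Lemma~\ref{lem:gap} gives the theorem with $\theta=\nu/S$.
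\end{proof}

\subsection{Error Analysis}

All the examples above have singular vectors spread over very long strings. We now show that this, together with the number of discarded states, is the only way in which $\cE_k$ can greatly exceed $\sigma_k$.

\begin{definition}
The \textbf{memory} of state $j$ of an SVA is
\[
T_j=1+\sum_w|w|\,u_j(w)^2+\sum_w|w|\,v_j(w)^2 .
\]
\end{definition}

These numbers are finite because $\Phi^m\to0$ geometrically. The \emph{truncation} of an SVA to $k$ states is obtained by deleting the states $j\ge k$~\cite{BPP19}.

\begin{theorem}\label{thm:trunc}
Over any alphabet, the function $g$ computed by the truncation to $k$ states satisfies
\[
\cE_k(f)\le\norm{\H_f-\H_g}\le\norm{\H_f-\H_g}_F\le\Big(\sum_{j\ge k}T_j\,\sigma_j^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $\bPi$ project on the first $k$ coordinates, and put $\bPi'=\Id-\bPi$ and $\hA_a=\bPi\A_a\bPi$. Write $|\vx|^2=\vx^\top\mD\vx$. For $\vy\in\R^n$ let $\vz_s=\A_s\vy-\hA_s\bPi\vy$. Then
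\[
\bPi\vz_\varepsilon=\mat0,\qquad\bPi\vz_{as}=\bPi\A_a\vz_s,\qquad\bPi'\vz_s=\bPi'\A_s\vy .
\]
By~\eqref{eq:gram}, $(\balpha^\top\vz_s)^2+\sum_a|\A_a\vz_s|^2=|\vz_s|^2$. Let $a_m$, $b_m$ and $c_m$ be the sums over $|s|=m$ of $(\balpha^\top\vz_s)^2$, $|\bPi\vz_s|^2$ and $|\bPi'\A_s\vy|^2$, respectively. Then $b_0=0$ and $a_m+b_{m+1}\le b_m+c_m$. Summing with weights $1$, and then with weights $m+1$, gives
\begin{align}
\sum_ma_m&\le\sum_mc_m,\label{eq:flat}\\
\sum_m(m+1)a_m&\le\sum_m(m+1)c_m+\sum_mb_m.\label{eq:weighted}
\end{align}

Take $\vy=\bbeta$. By~\eqref{eq:norms}, the left side of~\eqref{eq:weighted} is $\norm{\H_f-\H_g}_F^2$. The first sum on the right is
\[
\sum_{j\ge k}\sigma_j\sum_s(|s|+1)\,\mB(s,j)^2=\sum_{j\ge k}\sigma_j^2\Big(1+\sum_s|s|\,v_j(s)^2\Big).
\]
For the second sum we use the transposed automaton $\langle\bbeta,\{\A_a^\top\},\balpha\rangle$, which is an SVA with the same $\mD$. Applying~\eqref{eq:flat} to it with $\vy=\ve_i$ and $i<k$, we get
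\[
\sum_s\big(\ve_i^\top\A_s\bbeta-\ve_i^\top\hA_s\bPi\bbeta\big)^2\le\sum_{j\ge k}\sigma_j\sum_{s\ne\varepsilon}\A_s(i,j)^2 .
\]
The empty string does not contribute on the right, because $i\ne j$. Multiply by $\sigma_i$ and sum over $i<k$. The left side becomes $\sum_mb_m$. On the right, use $\sum_{i<n}\sigma_i\A_s(i,j)^2=\sum_p\mF(ps,j)^2$. A string $w$ has $|w|$ factorizations $w=ps$ with $s\ne\varepsilon$, so
\[
\sum_mb_m\le\sum_{j\ge k}\sigma_j\sum_w|w|\,\mF(w,j)^2=\sum_{j\ge k}\sigma_j^2\sum_w|w|\,u_j(w)^2 .
\]
Adding the two estimates proves the theorem.
\end{proof}

Since $\cE_k\ge\sigma_k$, truncation is optimal up to the factor $(\sum_{j\ge k}T_j)^{1/2}$. The bound itself cannot be improved by choosing a better approximant. In Example~\ref{ex:main} we have $T_1=T+1$, so that
\[
\sqrt{T(T-1)}\le\cE_1(f)\le\sqrt{T(T+1)},
\]
and the two sides are asymptotically equal as $T\to\infty$. The same happens for other sizes (proof in Appendix~\ref{app:proofs}).

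\begin{proposition}\label{prop:sharp}
Let $2\le k<n$. Over an alphabet with $n-k+2$ letters, the supremum of $\cE_k(f)^2\big/\sum_{j\ge k}T_j\sigma_j^2$ over all $f\in\ell^2$ of rank $n$ equals $1$.
\end{proposition}

\subsection{Approximate Minimization in the $\ell^2$ Norm}

A standard proof of the AAK theorem has two steps. The first finds a $k$-dimensional shift-invariant space close to the range of $\H_f$. The second uses Nehari's theorem to turn this space into a Hankel approximant. We show that a form of the first step holds constructively over every alphabet, and that it suffices for $\ell^2$ approximation.

\begin{definition}
A symmetric matrix $\mY$ is \textbf{excessive} if $\Phi(\mY)\preceq\mY$.
\end{definition}

An excessive matrix is positive semidefinite, because $\Phi^m\to0$. The matrix $\mY_1=\sum_{m\ge0}\Phi^m(\Id)$ satisfies $\mY_1-\Phi(\mY_1)=\Id$.

\begin{theorem}\label{thm:aak}
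Over any alphabet, let $\mY$ be excessive and let $k\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mQ-\mY$ has at most $k$ positive eigenvalues.
\item[(b)] There are $k$-state weights $\halpha,\{\hA_a\}$, with forward matrix $\hF$, and a $k\times n$ matrix $\mL$ such that $\norm{\mF\vx-\hF\mL\vx}_2^2\le\vx^\top\mY\vx$ for all $\vx\in\R^n$.
\end{itemize}
In that case $\langle\halpha,\{\hA_a\},\mL\bbeta\rangle$ computes a function $g$ with $\norm{f-g}_2^2\le\bbeta^\top\mY\bbeta$.
\end{theorem}

The main point is that a matrix of the right rank can be found by convex optimization, with no rank constraint. Let $\mS$ be the $(1+dn)\times n$ matrix obtained by stacking $\balpha^\top$ and the $\A_a$. For symmetric $\mX$ let $\widetilde\mX=\diag(1,\mX,\dots,\mX)$, with $d$ copies of $\mX$. Thus $\Psi(\mX)=\mS^\top\widetilde\mX\mS$. Given a matrix $\mU$ with $1+dn$ rows, put
\[
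\cL(\mX)=\begin{pmatrix}\mS&\mU\end{pmatrix}^\top\widetilde\mX\begin{pmatrix}\mS&\mU\end{pmatrix}-\begin{pmatrix}\mX&\mat0\\\mat0&\mat0\end{pmatrix}.
\]

\begin{lemma}\label{lem:riccati}
Let $\mJ$ be symmetric and invertible, with exactly $k$ positive eigenvalues, and suppose $\mJ\prec\Psi(\mJ)$. There is a matrix $\mU$ with $q=1+(d-1)k$ columns such that $\cL(\mJ)\succ\mat0$. For any such $\mU$, the set
\begin{equation}\label{eq:sdp2}
\{\mX:\ \mX\succeq\mJ,\ \cL(\mX)\succeq\mat0\}
\end{equation}
has a greatest element $\mZ$. It satisfies $\mat0\preceq\mZ\preceq\Psi(\mZ)$ and $\rank\mZ\le k$.
\end{lemma}

\begin{proof}
The quadratic form $(\vy,\vx)\mapsto\vy^\top\widetilde\mJ\vy-\vx^\top\mJ\vx$ has $(1+dk)+(n-k)=n+q$ positive eigenvalues. It is positive definite on the $n$-dimensional graph $\{(\mS\vx,\vx)\}$. So it is positive definite on some $q$-dimensional subspace of the orthogonal complement of the graph with respect to the form. Let $(\vy_i,\vx_i)$ be a basis of that subspace, and let $\mU$ have columns $\vy_i-\mS\vx_i$. Then $(\vx,\vw)\mapsto(\mS\vx+\mU\vw,\vx)$ parametrizes the sum of the two subspaces, so $\cL(\mJ)\succ\mat0$.

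For $\mX\succeq\mJ$ we have $\mU^\top\widetilde\mX\mU\succeq\mU^\top\widetilde\mJ\mU\succ\mat0$. We can therefore define $\cR(\mX)$ by
\[
\vx^\top\cR(\mX)\vx=\min_{\vw}\ (\mS\vx+\mU\vw)^\top\widetilde\mX\,(\mS\vx+\mU\vw).
\]
This is the Schur complement of $\mU^\top\widetilde\mX\mU$ in $(\mS\ \mU)^\top\widetilde\mX(\mS\ \mU)$. The map $\cR$ is continuous and order-preserving. It is concave, being a minimum of affine functions of $\mX$. Moreover,
\[
\mJ\prec\cR(\mJ),\qquad\cR(\mX)\preceq\Psi(\mX),\qquad\cL(\mX)\succeq\mat0\iff\mX\preceq\cR(\mX).
\]

By~\eqref{eq:sub}, $\mJ\preceq\mQ$. Hence $\cR^m(\mQ)$ decreases to a fixed point $\mZ$, and $\cR^m(\mJ)$ increases to a fixed point $\mZ'\preceq\mZ$. Let $\theta\in[0,1]$ be largest such that $\mZ'\succeq(1-\theta)\mJ+\theta\mZ$. If $\theta<1$, concavity gives
\[
\mZ'=\cR(\mZ')\succeq(1-\theta)\cR(\mJ)+\theta\mZ\succ(1-\theta)\mJ+\theta\mZ,
\]
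which contradicts the choice of $\theta$. So $\mZ'=\mZ$, and $\cR^m(\mX)\to\mZ$ whenever $\mJ\preceq\mX\preceq\mQ$. The matrix $\mZ$ belongs to~\eqref{eq:sdp2} and satisfies $\mZ\preceq\Psi(\mZ)$. Every $\mX$ in~\eqref{eq:sdp2} satisfies $\mX\preceq\mQ$ by~\eqref{eq:sub}, and then $\mX\preceq\cR^m(\mX)\to\mZ$. Thus $\mZ$ is the greatest element.

It remains to find the rank. Suppose that $\mX\succeq\mJ$ is positive semidefinite with rank at most $k$. Then $\widetilde\mX$ is positive semidefinite with rank at most $1+dk$. So the Schur complement $\cR(\mX)$ is positive semidefinite with rank at most $1+dk-q=k$. Now start from $\mX=\mQ^{1/2}(\mQ^{-1/2}\mJ\mQ^{-1/2})_+\mQ^{1/2}$, where $(\cdot)_+$ is the positive part. This matrix is positive semidefinite, has rank $k$, and lies between $\mJ$ and $\mQ$. Letting $m\to\infty$ in $\cR^m(\mX)$ shows that $\mZ\succeq\mat0$ and $\rank\mZ\le k$.
\end{proof}

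\begin{lemma}\label{lem:extract}
Let $\mL$ be a $k\times n$ matrix such that $\mZ=\mL^\top\mL$ satisfies $\mZ\preceq\Psi(\mZ)$. Let $\mat W$ be obtained by stacking $\balpha^\top$ and the matrices $\mL\A_a$, and define $\halpha$ and $\hA_a$ by
\begin{equation}\label{eq:extract}
\begin{pmatrix}\halpha&\hA_{a_1}^\top&\cdots&\hA_{a_d}^\top\end{pmatrix}=\mL\mat W^+ .
\end{equation}
Then $(\mF-\hF\mL)^\top(\mF-\hF\mL)\preceq\mQ-\mZ$.
\end{lemma}

\begin{proof}
The hypothesis says that $\mL^\top\mL\preceq\mat W^\top\mat W$. Hence $\mL=\mL\mat W^+\mat W$ and $\norm{\mL\mat W^+}\le1$. Written in blocks,
\[
\mL=\halpha\balpha^\top+\sum_a\hA_a^\top\mL\A_a,\qquad\halpha\halpha^\top+\sum_a\hA_a^\top\hA_a\preceq\Id .
\]
Iterating the inequality gives $\hF^\top\hF\preceq\Id$ and $\sum_{|p|=m}\hA_p^\top\hA_p\preceq\Id$. Iterating the equation gives
\[
\mL=\sum_{|p|<m}\hA_p^\top\halpha\balpha^\top\A_p+\sum_{|p|=m}\hA_p^\top\mL\A_p .
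\]
By Cauchy--Schwarz the last sum has norm at most $\norm{\Phi^m(\mZ)}^{1/2}$, which tends to $0$. So $\mL=\hF^\top\mF$, and
\[
(\mF-\hF\mL)^\top(\mF-\hF\mL)=\mQ-2\mZ+\mL^\top\hF^\top\hF\mL\preceq\mQ-\mZ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aak}]
If (b) holds, then $\mQ-\mY$ is negative semidefinite on $\ker\mL$, which gives (a).

Assume (a), and for $\eta>0$ let $\mJ_\eta=\mQ-\mY-\eta\mY_1$. This matrix has at most $k$ positive eigenvalues, satisfies $\Psi(\mJ_\eta)-\mJ_\eta\succeq\eta\Id$, and is invertible for all but at most $n$ values of $\eta$. Lemma~\ref{lem:riccati} gives a positive semidefinite $\mZ_\eta$ of rank at most $k$ with $\mJ_\eta\preceq\mZ_\eta\preceq\Psi(\mZ_\eta)$. By~\eqref{eq:sub}, $\mZ_\eta\preceq\mQ$, so there is a limit point $\mZ$ as $\eta\to0$. Write $\mZ=\mL^\top\mL$, where $\mL$ has $k$ rows. Since $\mQ-\mZ\preceq\mY$, Lemma~\ref{lem:extract} gives (b). The last assertion is (b) with $\vx=\bbeta$.
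\end{proof}

\begin{remark}
Particular choices of $\mY$ give the known $\ell^2$ bounds. If $d=1$, the inequality $\A\mP\A^\top\preceq\mP$ is equivalent to $\A^\top\mP^{-1}\A\preceq\mP^{-1}$. So $\mY=\sigma_k^2\mP^{-1}$ is excessive, and it satisfies (a). We obtain $\norm{\H_f-\hF\mL\mB^\top}\le\sigma_k$, which is the first step of the AAK theorem. We also obtain $\cD_k(f)^2\le\sigma_k^2\,\bbeta^\top\mP^{-1}\bbeta\le\sigma_k^2$, the $\ell^2$ bound of~\cite{BLPPR21}. For any $d$, take an SVA and $\mY=\sum_{m\ge0}\Phi^m(\diag(0,\dots,0,\sigma_k,\dots,\sigma_{n-1}))$. This gives $\cD_k(f)^2\le\sum_{j\ge k}\sigma_j^2$, the bound of~\cite{BPP19}.
\end{remark}

Instead of guessing $\mY$, we can optimize it. Let $\mathrm{SDP}_k$ be the value of the semidefinite program
\begin{equation}\label{eq:sdp1}
\text{minimize }\ \bbeta^\top\mY\bbeta\quad\text{subject to}\quad\Phi(\mY)\preceq\mY\preceq\mQ,\qquad\tr(\mQ^{-1}\mY)\ge n-k .
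\end{equation}

\begin{theorem}\label{thm:sdp}
Let $1\le k\le k'<n$ and $C=(k'+1)/(k'+1-k)$. Over any alphabet,
\[
\mathrm{SDP}_k\le\cD_k(f)^2\qquad\text{and}\qquad\cD_{k'}(f)^2\le C\cdot\mathrm{SDP}_k .
\]
Given a WFA with rational weights and $0<\eta<1$, one can compute a WFA with at most $k'$ states whose function $g$ satisfies
\[
\norm{f-g}_2^2\le C\,\cD_k(f)^2+\eta,
\]
in time polynomial in the input length and $\log(1/\eta)$.
\end{theorem}

The ratio $\sqrt C$ equals $\sqrt{k+1}$ for $k'=k$ and $\sqrt2$ for $k'=2k-1$. It does not depend on $n$, on the alphabet, or on the memories $T_j$.

\begin{proof}
Let $g\in\ell^2$ have rank at most $k$, and let $\mathcal K\subset\ell^2$ be the span of the columns of $\H_g$. This space contains $g$ and has dimension at most $k$. If $h\in\mathcal K$, then the function $h_a(p)=h(pa)$ is in $\mathcal K$ too. Define $\mY$ by $\vx^\top\mY\vx=\min_{h\in\mathcal K}\norm{\mF\vx-h}_2^2$. Splitting strings by their last letter,
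\[
\norm{\mF\vx-h}_2^2\ge\sum_a\norm{\mF\A_a\vx-h_a}_2^2\ge\vx^\top\Phi(\mY)\vx ,
\]
so $\mY$ is excessive. We have $\mQ-\mY=\mF^\top\bPi_{\mathcal K}\mF$, where $\bPi_{\mathcal K}$ is the orthogonal projection on $\mathcal K$. This matrix lies between $\mat0$ and $\mQ$ and has rank at most $k$. So $\mY$ is feasible for~\eqref{eq:sdp1}, and $\bbeta^\top\mY\bbeta\le\norm{f-g}_2^2$. This proves the first inequality.

Conversely, let $\mY$ be feasible. The eigenvalues of $\Id-\mQ^{-1/2}\mY\mQ^{-1/2}$ are nonnegative with sum at most $k$. So at most $k'$ of them exceed $k/(k'+1)=1-1/C$. Equivalently, $\mQ-C\mY$ has at most $k'$ positive eigenvalues. Theorem~\ref{thm:aak}, applied to $C\mY$, gives the second inequality. The algorithm is described in Section~\ref{sec:alg}, and its bit complexity is checked in Appendix~\ref{app:bits}.
\end{proof}

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} collects the steps of the preceding proofs. Its input need not be in SVA form.

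\begin{algorithm}[ht]
\caption{\texttt{SDPapproximation}}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A minimal WFA $A$ computing $f\in\ell^2$, integers $1\le k\le k'<n$, a tolerance $\eta>0$}
\Output{A WFA with at most $k'$ states}
Solve the linear systems $\mQ=\Psi(\mQ)$ and $\mY_1=\Id+\Phi(\mY_1)$\;
Solve the semidefinite program~\eqref{eq:sdp1} to obtain $\mY$\;
Let $\mJ=\mQ-C\mY-\eta'\mY_1$, with $\eta'\in\{\eta,\eta/2,\dots,\eta/(n+1)\}$ chosen so that $\mJ$ is invertible\;
Compute $\mU$ as in Lemma~\ref{lem:riccati}\;
Maximize $\tr\mX$ over the set~\eqref{eq:sdp2} to obtain $\mZ$\;
Factor $\mZ=\mL^\top\mL$, where $\mL$ has at most $k'$ rows\;
Compute $\halpha$ and $\hA_a$ from~\eqref{eq:extract}\;
\Return $\langle\halpha,\{\hA_a\},\mL\bbeta\rangle$\;
\end{algorithm}

Steps 2 and 5 are semidefinite programs in one symmetric $n\times n$ unknown, with constraints of order $O(dn)$. The other steps are linear algebra. In exact arithmetic the squared error is at most $\bbeta^\top(\mQ-\mJ)\bbeta\le C\cdot\mathrm{SDP}_k+\eta\tr\mP$. The value $\mathrm{SDP}_k$ also certifies a lower bound on $\cD_k(f)^2$, and hence on $\cE_k(f)^2$.

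For the spectral norm, the bound of Theorem~\ref{thm:trunc} can be evaluated before truncating. Indeed, $\sigma_j\sum_w|w|\,u_j(w)^2$ is the $j$-th diagonal entry of $\sum_{m\ge1}\Phi^m(\mD)$, which solves a linear system. The sum for $v_j$ comes from the transposed automaton.

\section{Related Work}

The SVA and its truncation are due to Balle, Panangaden and Precup~\cite{BPP19}, who analyze the $\ell^2$ error. The one-letter spectral-norm problem is solved in~\cite{BLPPR21,LBPR24}, building on~\cite{AAK71} and on Glover's state-space method~\cite{Glover}. Lacroce, Panangaden and Rabusseau~\cite{LPR22} propose to treat several letters with Popescu's noncommutative AAK theorem~\cite{Popescu}, and ask for a constructive version. Example~\ref{ex:main} shows that no version can produce Hankel approximants with error $\sigma_k$. This does not contradict Popescu's theorem, which would require the backward shifts $R_a^*$, deleting a final letter $a$, to satisfy $\norm{\sum_aR_a^*h_a}_2^2\le\sum_a\norm{h_a}_2^2$. They do not, since $R_{\la}^*(\la\la)+R_{\lb}^*(\la\lb)=2\la$.

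Multi-letter automata have the same Gramians as bilinear and stochastic control systems. There, Damm and Benner~\cite{DB14} showed that balanced truncation need not obey the usual input-output error bound; see also~\cite{BH18}. That result concerns one method in another norm, while Theorem~\ref{thm:spectrum} concerns every approximant. The invertibility of~\eqref{eq:mixed} is a variant of a standard lemma on transfer operators of finitely correlated states~\cite{FNW92}.

Low-rank approximation with arbitrary weights is NP-hard~\cite{GG11}, and so is rank minimization over the diagonal of a positive semidefinite matrix~\cite{TVX22}. Lemma~\ref{lem:graph} is a robust statement of the latter kind. It uses the link between vertex covers and subspaces meeting a family of lines, which goes back to Lov\'asz~\cite{Lovasz}. The new step in Theorem~\ref{thm:hard} is to show that the unweighted Hankel norm can simulate such weights. The hardness of exactly minimizing probabilistic automata~\cite{KW14} has a different source, the nonnegativity of the weights. Our approximants may have arbitrary real weights.

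The existence part of Theorem~\ref{thm:aak} is a finite-dimensional relative of the indefinite interpolation theorems of Ball and Helton~\cite{BH83}, Treil and Volberg~\cite{TV94} and Popescu~\cite{Popescu}, and the choice of $\mU$ follows their use of indefinite forms. What we add is the construction by convex optimization and the resulting approximation ratio. The description of a maximal Riccati solution by a semidefinite program is known~\cite{AZ00}, and the uniqueness argument for concave maps is Krasnosel'skii's~\cite{Kras}. Rank-constrained matrix inequalities have long been used in model reduction~\cite{Grig}, and Megretski~\cite{Megretski} gives a convex relaxation with a suboptimality guarantee for the $\mathcal H^\infty$ norm. For one letter, $\cD_k$ is the error of $\mathcal H^2$-optimal model reduction, which has been approached by exact algebraic methods~\cite{HMC07} and by nonconvex optimization and relaxations~\cite{NI18}.

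\section{Conclusion}

Optimal spectral-norm approximate minimization is tractable for one letter and, unless $\mathrm P=\mathrm{NP}$, inapproximable for two. With two letters the singular numbers alone give only the trivial upper bound on the error. Weighting them by the memories $T_j$ gives a bound with an optimal constant. In the $\ell^2$ norm, a constructive form of AAK theory gives a near-optimal automaton in polynomial time over every alphabet.

Two quantitative questions remain. Theorem~\ref{thm:hard} covers $(1+\gamma)k$ states for a small $\gamma$, and we do not know whether a large constant multiple of $k$ states allows a polynomial approximation ratio in the spectral norm. We also do not know whether the ratio $\sqrt{k+1}$ in Theorem~\ref{thm:sdp} can be improved without adding states.

\appendix

\section{Proofs from Section~\ref{sec:main}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
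Use coordinates $y_e$ for the columns in $E$ and $z_v$ for the columns in $V$. Let $e=(u,v)$, and put $x_e$ in position $(e,e)$ of $\mN$. Rows $e$ and $e'$ are then the linear forms $x_ey_e+z_v$ and $y_e+z_u+z_v$. They satisfy
\begin{equation}\label{eq:elim}
(x_ey_e+z_v)-x_e(y_e+z_u+z_v)=(1-x_e)z_v-x_ez_u .
\end{equation}

(a) Fix a minimum vertex cover. Put $x_e=0$ if $v$ is in the cover and $x_e=1$ otherwise, and leave the rest of the diagonal zero. By~\eqref{eq:elim}, every row lies in the span of the $m$ rows $e'$ and the $\tau$ coordinate forms of the cover.

(b) Let $\mX'$ be the submatrix of $\mX$ with rows $E\cup E'$ and columns $E\cup V$. The only diagonal entries of $\mX$ that it contains are $x_e=\mX(e,e)$ for $e\in E$. Let $(\vy,\vz)\in\ker\mX'$ and $s=\norm{(\vy,\vz)}_\infty$. For each edge,
\[
|x_ey_e+z_v|\le\nu\eta s,\qquad|y_e+z_u+z_v|\le\nu\eta s .
\]
Since $\nu\eta\le1/2$, the second inequality gives $s\le4\norm{\vz}_\infty$. Thus the projection $(\vy,\vz)\mapsto\vz$ is injective on $\ker\mX'$. Let $\mathcal Z$ be its image. By~\eqref{eq:elim}, every nonzero $\vz\in\mathcal Z$ satisfies
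\begin{equation}\label{eq:half}
|(1-x_e)z_v-x_ez_u|\le4(M+1)\nu\eta\,\norm{\vz}_\infty<\tfrac12\norm{\vz}_\infty .
\end{equation}
Take a matrix whose columns form a basis of $\mathcal Z$. Choose a set $I\subseteq V$ of $\dim\mathcal Z$ rows whose minor has the largest absolute value. By Cramer's rule, $\mathcal Z$ has a basis $(\vz^{(w)})_{w\in I}$ that restricts to the coordinate basis on $I$ and has $\norm{\vz^{(w)}}_\infty=1$.

Suppose that an edge $e=(u,v)$ has both ends in $I$. Applying~\eqref{eq:half} to $\vz^{(u)}$ and $\vz^{(v)}$ gives $|x_e|<1/2$ and $|1-x_e|<1/2$, which is impossible. So $I$ is an independent set, and $\dim\ker\mX'=|I|\le|V|-\tau$. Hence $\rank\mX\ge\rank\mX'\ge m+\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The supremum is at most $1$ by Theorem~\ref{thm:trunc}. Let the letters be $\la,\lb,\lc_1,\dots,\lc_{n-k}$. For $0<\rho<1$ put $r=\sum_i\rho^i\la^i$ and $T=1/(1-\rho^2)$. For $K>1$ let
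\[
f=Kf_0+\sum_l r\,\lc_l\lc_l,\qquad f_0=r\,\lb^{k-1}.
\]
The matrix $\H_f$ is a direct sum of $n$ blocks of rank one. There is one block for the prefixes $\la^i$, one for the prefixes $\la^i\lb^j$ with each fixed $1\le j\le k-2$, and one for the suffix $\varepsilon$. These $k$ blocks have norm at least $K\sqrt T$. Each of the other $n-k$ blocks has rows $\la^i\lc_l$, the single column $\lc_l$, norm $\sqrt T$ and memory $T+2$. Hence
\[
\sum_{j\ge k}T_j\sigma_j^2=(n-k)\,T(T+2).
\]

Fix $\rho$ and let $K\to\infty$. Choose $g$ of rank at most $k$ with $\norm{\H_f-\H_g}\le\cE_k(f)+1/K$. This error stays bounded, so the values of $g-Kf_0$ are uniformly bounded. Since $f_0$ has rank $k$, some $k\times k$ submatrix $\H_{f_0}(\mathcal P,\mathcal S)$ is invertible. Then $\H_g(\mathcal P,\mathcal S)^{-1}=O(1/K)$. The row $p=\la^i\lc_l$ and the column $s=\lc_l$ of $\H_{f_0}$ vanish, so they are bounded in $\H_g$. As $\rank\H_g\le k$,
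\[
g(\la^i\lc_l\lc_l)=\H_g(p,\mathcal S)\,\H_g(\mathcal P,\mathcal S)^{-1}\,\H_g(\mathcal P,s)=O(1/K).
\]
So the submatrix of $\H_f-\H_g$ with rows $\la^i$ and columns $\la^j\lc_l\lc_l$ converges entrywise to $(\rho^{i+j})$, whose norm is $T\sqrt{n-k}$. The spectral norm is lower semicontinuous under entrywise limits. Hence $\liminf_K\cE_k(f)^2\ge(n-k)T^2$, and the supremum is at least $T/(T+2)$. Now let $\rho\to1$.
\end{proof}

\section{Finite Precision}\label{app:bits}

We check that Algorithm~\ref{alg:main} can be run in polynomial time on rational input. We use the following consequence of the ellipsoid method~\cite{GLS}. Suppose that a rational semidefinite program comes with a ball containing its feasible set and a ball contained in it, both of polynomial bit length. Then an exactly feasible rational point, optimal up to an additive $\eta$, can be found in time polynomial in the input length and $\log(1/\eta)$. A strictly feasible point of polynomial bit length provides the inner ball.

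Steps 1, 3, 4 and 7 use only rational linear algebra. In Step 4 this consists of diagonalizing a quadratic form by congruence.

In Step 2 the feasible set lies between $\mat0$ and $\mQ$. The point $(1-\frac1{2n})\mQ+\eta_0\mY_1$ is strictly feasible for some $\eta_0>0$ of polynomial bit length. We obtain a feasible $\mY$ with $\bbeta^\top\mY\bbeta\le\mathrm{SDP}_k+\eta$. Since $\mY$ is exactly feasible, $\mJ$ satisfies the hypotheses of Lemma~\ref{lem:riccati} and has at most $k'$ positive eigenvalues.

In Step 5 the feasible set lies between $\mJ$ and $\mQ$. The point $\mJ+\eta_1\Id$ is strictly feasible for some $\eta_1>0$ of polynomial bit length. Since $\mZ$ is the greatest element, an $\eta$-optimal feasible $\mX$ satisfies $\mat0\preceq\mZ-\mX\preceq\eta\Id$. An approximate eigendecomposition of $\mX$ then gives a rational $\mL$ with $k'$ rows and $\norm{\mL^\top\mL-\mZ}\le3\eta$. Consequently
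\[
\mL^\top\mL\preceq\Psi(\mL^\top\mL)+\zeta^2\Id
\]
for a rational $\zeta$ with $\zeta^2=O(\eta(1+\norm{\Phi(\Id)}))$.

The proof of Lemma~\ref{lem:extract} is unchanged if $\balpha$ has several columns. In Step 7 we apply it with the matrix $(\balpha\ \ \zeta\Id)$ in place of $\balpha$, which replaces $\mQ$ by $\mQ+\zeta^2\mY_1$. We then keep only the first column of $\halpha$, which can only decrease the error. The output satisfies
\[
\norm{f-g}_2^2\le\bbeta^\top(\mQ+\zeta^2\mY_1-\mL^\top\mL)\bbeta\le C(\mathrm{SDP}_k+\eta)+(\eta+\zeta^2)\,\bbeta^\top\mY_1\bbeta+3\eta\norm{\bbeta}_2^2 .
\]
The excess over $C\cdot\mathrm{SDP}_k$ is at most $\eta$ times a number of polynomial bit length that does not depend on $\eta$. Rescaling $\eta$ completes the proof of Theorem~\ref{thm:sdp}.

\end{document}
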